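\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TD}{{}^3D_4}

\begin{document}
\title{Models for exceptional groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
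A finite group has a model if the sum of its irreducible characters is a sum of monomial characters. Klyachko showed that every finite general linear group has one. We settle the existence problem for the ten families of finite simple groups of exceptional Lie type: apart from three small groups that we leave undecided, none of them has a model. In the other direction, we construct a model for $\Sp_4(2^a)$ for every $a\geq 2$. For nine of the ten families the proof rests on a general obstruction, which can be read off from the Brauer tree of a principal block with cyclic defect groups.
\end{abstract}

\section{Introduction}

A character of a finite group $G$ is \emph{monomial} if it is induced from a linear character of a subgroup. Write $\Sigma_G:=\sum_{\chi\in\Irr(G)}\chi$. By a \emph{model} for $G$ we mean a list of pairs $(H_i,\lambda_i)$, with $\lambda_i$ a linear character of $H_i\leq G$, such that
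\[\sum_i\Ind_{H_i}^G(\lambda_i)=\Sigma_G.\]
We call the summands the \emph{parts} of the model. No condition is placed on the subgroups $H_i$.

\begin{example}
For $0\leq 2k\leq n$, let $H_k\leq \GL_n(q)$ be the group of block upper triangular matrices with two diagonal blocks, the first upper unitriangular of size $n-2k$ and the second in $\Sp_{2k}(q)$. Let $\lambda_k$ be a nondegenerate character of the first block. Klyachko proved that these pairs form a model \cite{Kly,IS}. Its first part is the Gelfand--Graev character.
\end{example}

The search for representations of finite groups of Lie type that contain each irreducible once goes back to Bernstein, Gelfand, and Gelfand \cite{BGG}, and Klyachko's theorem raises the question of which other groups of Lie type have models. Thiem and Vinroot \cite{TV} obtained a decomposition of $\Sigma_G$ for the unitary groups, but it uses Deligne--Lusztig induction and is not a model in the present sense.

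More is known about Coxeter groups. Models built from centralizers of involutions were studied in \cite{IRS,Baddeley,Vinroot1}. Marberg and Zhang \cite{MZ} classified the \emph{perfect models} of finite Coxeter groups, and Zhang \cite{Zhang} has since allowed more general quasiparabolic subgroups. In all of this work the inducing subgroups are prescribed in advance.

This article addresses the unrestricted problem for the groups of exceptional Lie type. To our knowledge it had not been decided for any of these families. Our main result combines Theorems~\ref{nine-thm} and \ref{tri-thm}.

\begin{theorem}\label{main-thm}
Let $G$ be a finite simple group of type ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $\TD$, $G_2$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, or $E_8$, other than ${}^2F_4(2)'$, $\TD(2)$, and $\TD(3)$. Then $G$ has no model.
\end{theorem}

Our arguments do not decide the three excluded groups. Since models pass to quotients (Proposition~\ref{quot-prop}), the theorem has the following consequence.

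\begin{corollary}
A finite group with a model has no quotient among the groups in Theorem~\ref{main-thm}. In particular, no covering group of one of these groups has a model.
\end{corollary}

One might now guess that, small cases aside, models occur only in type $A$. This is false.

\begin{theorem}\label{sp-intro}
If $q\geq 4$ is a power of $2$, then $\Sp_4(q)$ has a model with $q+2$ parts.
\end{theorem}

The model is described in Theorem~\ref{sp-thm}. We do not treat the other classical groups.

Our proof of Theorem~\ref{main-thm} resembles the proof in \cite{MZ} that the Weyl groups of type $D_{2n}$ have no perfect models. There, a linear projection is applied to a hypothetical model, each part is shown to have few possible images, and the contradiction comes from pairs of ``degenerate'' irreducible characters that cannot both be reached. We project onto a Brauer tree, or onto the unipotent characters, and a pair of cuspidal unipotent characters plays the role of the degenerate pair. The new difficulty is that the inducing subgroup is arbitrary. It is overcome by the next result, which holds for all finite groups.

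\begin{theorem}\label{tree-thm}
Let $\ell\geq5$ be a prime and let $G$ be a finite group with nontrivial cyclic Sylow $\ell$-subgroups. Suppose that the Brauer tree of the principal $\ell$-block has two non-exceptional leaves $\chi_1\neq\chi_2$ with a common neighbor, and that $\chi_1(1)\equiv-1\pmod\ell$. Then no positive multiple of $\Sigma_G$ is a sum of monomial characters.
\end{theorem}

\begin{example}
In the principal $11$-block of the Mathieu group $M_{11}$, the two non-real characters of degree $10$ are leaves attached to the character of degree $45$ \cite{HLux}. Hence $M_{11}$ has no model.
\end{example}

The proof of Theorem~\ref{tree-thm} uses Green's walk around the Brauer tree \cite{Green}. The closest earlier work is the description of the trivial source modules in cyclic blocks by Hiss and Lassueur \cite{HLas} and of their characters by Koshitani and Lassueur \cite{KL}. That work bears on characters induced from linear characters of order prime to $\ell$. We must allow linear characters of every order, and we give a direct argument.

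After the preliminaries in Section~\ref{prelim-sect}, we treat nine of the ten families in Section~\ref{nine-sect} and the triality groups in Section~\ref{tri-sect}. Section~\ref{sp-sect} constructs the model for $\Sp_4(q)$. Theorem~\ref{tree-thm} and a result on subgroups of $\TD(q)$ are proved in Appendix~\ref{app-sect}.

\section{Preliminaries}\label{prelim-sect}

\subsection{Models and quotients}

We write $\one$ for a trivial character. If $f$ is a class function on $G$ and $\lambda$ is a character of $H\leq G$, then $\langle f,\lambda\rangle_H$ means $\langle \Res^G_H(f),\lambda\rangle$, which equals $\langle f,\Ind_H^G(\lambda)\rangle$. The parts of a model are multiplicity-free, and each irreducible character lies in exactly one of them.

\begin{proposition}\label{quot-prop}
If $G$ has a model and $N$ is a normal subgroup, then $G/N$ has a model.
\end{proposition}

\begin{proof}
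Let $\pi$ be the linear map on class functions that fixes the irreducible characters trivial on $N$ and annihilates the others. Then $\pi(\Sigma_G)=\Sigma_{G/N}$. The character $\pi(\Ind_H^G(\lambda))$ is zero if $\lambda$ is nontrivial on $H\cap N$. Otherwise it is induced from the linear character of $HN/N$ defined by $\lambda$.
\end{proof}

\subsection{Brauer trees}\label{tree-sect}

Let $\ell$ be an odd prime, and let $\cO$ be a sufficiently large complete discrete valuation ring of characteristic zero with residue field $k$ of characteristic $\ell$. Assume that $G$ has nontrivial cyclic Sylow $\ell$-subgroups.

The edges of the \emph{Brauer tree} of the principal $\ell$-block are the simple $kG$-modules in the block. Its vertices are characters of $G$, one of which is $\one$. They are irreducible, except possibly for one \emph{exceptional} vertex, which is a sum of distinct irreducible characters. A vertex is \emph{even} or \emph{odd} according to the parity of its distance from $\one$. We use three standard facts; see \cite[Ch.~VII]{Feit} for the first two and \cite{Green} for the third.
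\begin{enumerate}
\item[(B1)] If $\chi$ is an irreducible constituent of a vertex, then the composition factors of its reduction modulo $\ell$ are the edges at that vertex, each occurring once.
\item[(B2)] The sum of two adjacent vertices is the character of a projective $\cO G$-module.
\item[(B3)] Each odd vertex is the character of a syzygy $\Omega^j(\cO)$ of the trivial lattice with $j$ odd.
\end{enumerate}
By (B2), an even vertex has value $1$ on all $\ell$-singular elements and has degree congruent to $1$ modulo $\ell$. For an odd vertex, the same holds with $-1$ in place of $1$.

\subsection{Groups of Lie type}

Throughout, $q=p^f$ is a prime power and $\Phi_d$ is the value at $q$ of the $d$th cyclotomic polynomial. By Zsigmondy's theorem, if $d\geq3$ and $(q,d)\neq(2,6)$, then there is a prime modulo which $q$ has order $d$. We call it a \emph{primitive divisor} of $\Phi_d$. It is congruent to $1$ modulo $d$, and hence at least $5$.

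We follow \cite{Carter} for the names and degrees of unipotent characters. The Gelfand--Graev character is induced from a nondegenerate linear character of a Sylow $p$-subgroup. It is multiplicity-free, and its only unipotent constituent is the Steinberg character $\St$.

\section{Model classification outside type $\TD$}\label{nine-sect}

Each row of Table~\ref{tab} specifies a simple group $G$, an integer $M$, and two cuspidal unipotent characters $\chi_1,\chi_2$ of equal degree. In the first three rows, these are the two unipotent characters of the stated degree. In the first two rows let $\ell$ be any prime dividing $M$, noting that $M>1$ is prime to $6$. In the other rows let $\ell$ be a primitive divisor of $M$. In all cases $\ell\geq5$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
\hline
$G$ & $M$ & $\chi_1,\chi_2$ & $\chi_1(1)$ & Tree\\
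\hline
${}^2B_2(q)$, $q=2r^2\geq8$ & $q-2r+1$ & & $r(q-1)$ & \cite{Burk}\\
${}^2G_2(q)$, $q=3r^2\geq27$ & $q-3r+1$ & & $r(q^2-1)$ & \cite{Hiss}\\
${}^2F_4(q)$, $q\geq8$ & $\Phi_6$ & & $\frac13q^2(q^4-1)^2$ & \cite{Hiss}\\
$G_2(q)$, $q\geq3$ & $\Phi_3$ & $G_2[\theta^{\pm1}]$ & $\frac13q\Phi_1^2\Phi_2^2$ & \cite{Sham}\\
$F_4(q)$ & $\Phi_8$ & $F_4[\pm i]$ & $\frac14q^4\Phi_1^4\Phi_2^4\Phi_3^2\Phi_6^2$ & \cite{HLue}\\
$E_6(q)$ & $\Phi_9$ & $E_6[\theta^{\pm1}]$ & $\frac13q^7\Phi_1^6\Phi_2^4\Phi_4^2\Phi_5\Phi_8$ & \cite{HLM}\\
${}^2E_6(q)$ & $\Phi_{12}$ & ${}^2E_6[\theta^{\pm1}]$ & $\frac13q^7\Phi_1^4\Phi_2^6\Phi_4^2\Phi_8\Phi_{10}$ & \cite{HLue}\\
$E_7(q)$ & $\Phi_{18}$ & $E_7[\pm\xi]$ & $\frac12q^{11}\Phi_1^7\Phi_3^3\Phi_4^2\Phi_5\Phi_7\Phi_8\Phi_9\Phi_{12}$ & \cite{DR,CDR}\\
$E_8(q)$ & $\Phi_{20}$ & $E_8[\zeta^{\pm1}]$ & $\frac15q^{16}\Phi_1^8\Phi_2^8\Phi_3^4\Phi_4^4\Phi_6^4\Phi_7\Phi_8^2\Phi_9\Phi_{12}^2\Phi_{14}\Phi_{18}\Phi_{24}$ & \cite{CDR}\\
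\hline
\end{tabular}
\caption{Pairs of leaves. Here $\theta$ and $\zeta$ are roots of unity of orders $3$ and $5$.}\label{tab}
\end{table}

The Sylow $\ell$-subgroups of these groups are cyclic, and the trees of their principal blocks are determined in the papers cited in the table. We quote one feature of those trees.

\begin{proposition}\label{leaf-prop}
In each row of Table~\ref{tab}, the characters $\chi_1$ and $\chi_2$ are non-exceptional leaves with a common neighbor in the Brauer tree of the principal $\ell$-block of $G$.
\end{proposition}

The cited papers work with the fixed points of a Steinberg endomorphism on an algebraic group. For our primes $\ell$, the tree does not change on passing to the simple group.

\begin{remark}
Outside types ${}^2G_2$, $E_7$, and $E_8$, the two characters are the only non-real vertices, and the proposition can also be seen as follows. Complex conjugation is an automorphism of the tree that exchanges $\chi_1$ and $\chi_2$ and fixes every other vertex. The two characters have equal degree, so they are not adjacent. They therefore have the same neighbors, and there is only one of these because a tree has no cycles.
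\end{remark}

\begin{theorem}\label{nine-thm}
If $G$ is a group in Table~\ref{tab}, then no positive multiple of $\Sigma_G$ is a sum of monomial characters. In particular, $G$ has no model.
\end{theorem}

\begin{proof}
In each row, polynomial division shows that $\chi_1(1)+1$ is a multiple of $M$ in $\mathbb{Q}[q]$, or in $\mathbb{Q}[r]$ for the first two rows. For example, $r(2r^2-1)+1=(r+1)(2r^2-2r+1)$ in type ${}^2B_2$. In type $F_4$, setting $q^2=i$ gives $\frac14(-1)(i-1)^4i^2=-1$. The denominators are prime to $\ell$, so $\chi_1(1)\equiv-1\pmod\ell$. Now apply Proposition~\ref{leaf-prop} and Theorem~\ref{tree-thm}.
\end{proof}

\section{Model classification in type $\TD$}\label{tri-sect}

In this section $G=\TD(q)$ with $q\geq4$. Theorem~\ref{tree-thm} does not apply to these groups, so we use three primes at once. Let $\ell_3$, $\ell_6$, and $\ell_{12}$ be primitive divisors of $\Phi_3$, $\Phi_6$, and $\Phi_{12}$, with $\ell_{12}$ chosen so that $p$ has order $12f$ modulo $\ell_{12}$. Our goal is Theorem~\ref{tri-thm}.

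\subsection{Involutions and subgroups in type $\TD$}\label{sub-sect}

We have $|G|=q^{12}(q^8+q^4+1)(q^6-1)(q^2-1)$. Set
\[h:=q^4(q^6-1)(q^2-1).\]
Every irreducible character of $G$ is afforded by a real representation \cite{VG,Vinroot2}, so
\begin{equation}\label{fs-eq}
\Sigma_G(g)=|\{x\in G:x^2=g\}|.
\end{equation}
If $q$ is odd, there is one class of involutions, with centralizer $C=(\SL_2(q^3)\circ\SL_2(q)).2$ of order $h$. If $q$ is even, there are two classes, with centralizers of orders $q^{12}(q^6-1)$ and $q^{10}(q^2-1)$ \cite{DM}. It follows that
\begin{equation}\label{deg-eq}
\Sigma_G(1)-1\leq |G|/h,\quad\text{with equality only if $q$ is odd.}
\end{equation}

We need two consequences of Kleidman's list of maximal subgroups \cite{Kleid}.
\begin{enumerate}
\item[(K1)] Every maximal subgroup of order divisible by $\ell_{12}$ has order $4\Phi_{12}$.
\item[(K2)] A maximal subgroup of order at least $h$ is parabolic, or is isomorphic to $G_2(q)$ or $\TD(\sqrt q)$, or has order exactly $h$. For odd $q$, the last case is a conjugate of $C$.
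\end{enumerate}

\subsection{Unipotent characters in type $\TD$}

The eight unipotent characters are $\one$, $\St$, and the following \cite{Spal}:
\[
\begin{array}{lll}
\varepsilon_1(1)=q\Phi_{12},\quad & \rho_1(1)=\tfrac12q^3(q^3+1)^2,\quad & \eta_-(1)=\tfrac12q^3(q^3-1)^2,\\[4pt]
\varepsilon_2(1)=q^7\Phi_{12}, & \rho_2(1)=\tfrac12q^3(q+1)^2\Phi_{12},\quad & \eta_+(1)=\tfrac12q^3(q-1)^2\Phi_{12}.
\end{array}
\]
The cuspidal ones are $\eta_\pm=\TD[\pm1]$.

\begin{lemma}\label{rel-lem}
Each virtual character below agrees with an irreducible character of $G$ on all elements of order prime to the indicated prime:
\[
\begin{array}{llll}
\ell_3: & f_1=\varepsilon_1+\varepsilon_2+\rho_2-\eta_+,\ & f_2=\St-\varepsilon_2+\rho_1+\eta_+,\\[2pt]
\ell_6: & f_3=\rho_2+\eta_--\one-\varepsilon_1, & f_4=\varepsilon_1+\varepsilon_2-\rho_2+\eta_+,\ & f_5=\St+\varepsilon_2-\rho_2-\eta_-,\\[2pt]
\ell_{12}: & f_6=\one-\rho_1+\eta_-+\St.
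\end{array}
\]
\end{lemma}

\begin{proof}
For the three primes, let $L$ be a Levi subgroup of type $\Phi_3.A_2(q)$, of type $\Phi_6.{}^2A_2(q)$, and a torus of order $\Phi_{12}$, respectively. The decomposition of the Deligne--Lusztig characters of $G$ \cite{Spal,DM} shows that $f_1,\dots,f_6$ are the Lusztig-induced characters $\pm R_L^G(\varphi)$, with signs making the degrees positive. Here $\varphi$ is the unipotent character of $L$ of degree $q^2+q$, $q^3$, $1$, $q^2-q$, $q^3$, and $1$, respectively.

If $\ell$ is the relevant prime, then the dual of $L$ is the centralizer of one of its central elements of order $\ell$ \cite{DM}. Let $\vartheta$ be the corresponding linear character of $L$, which has order $\ell$. Then $\pm R_L^G(\vartheta\varphi)$ is irreducible \cite[Thm.~13.25]{DiMi}. By the character formula \cite[Prop.~12.2]{DiMi}, it agrees with $\pm R_L^G(\varphi)$ on elements of order prime to $\ell$.
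\end{proof}

\subsection{Model projections in type $\TD$}

We now project the parts of a model onto the span of the unipotent characters.

\begin{lemma}\label{triv-lem}
In any model for $G$, the trivial character is a part by itself.
\end{lemma}

\begin{proof}
Let $\chi$ be the irreducible character attached to $f_6$ by Lemma~\ref{rel-lem}. If every inducing subgroup had order prime to $\ell_{12}$, then $\chi$ and $f_6$ would have the same inner product with every part. This would give $1=\langle\chi,\Sigma_G\rangle=\langle f_6,\Sigma_G\rangle=2$. So some inducing subgroup has order divisible by $\ell_{12}$. Its index is at most $\Sigma_G(1)$, so by \eqref{deg-eq} and (K1) it is $G$.
\end{proof}

\begin{lemma}\label{proj-lem}
Let $\psi$ be a multiplicity-free character of $G$ that does not contain $\one$ and is induced from a subgroup of order prime to $\ell_3\ell_6\ell_{12}$. If $\psi$ contains one of $\eta_+$ and $\eta_-$, then it contains $\varepsilon_2$ and does not contain the other.
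\end{lemma}

\begin{proof}
Let $e_1,e_2,r_1,r_2,a,b,s\in\{0,1\}$ be the multiplicities of $\varepsilon_1,\varepsilon_2,\rho_1,\rho_2,\eta_-,\eta_+,\St$ in $\psi$. By Lemma~\ref{rel-lem}, each $n_j:=\langle f_j,\psi\rangle$ is the multiplicity of an irreducible character in $\psi$, so $n_j\in\{0,1\}$. Explicitly,
\[
\begin{array}{lll}
n_1=e_1+e_2+r_2-b,\quad & n_2=s-e_2+r_1+b,\quad & n_3=r_2+a-e_1,\\
n_4=e_1+e_2-r_2+b, & n_5=s+e_2-r_2-a, & n_6=s+a-r_1.
\end{array}
\]
Suppose $b=1$. From $n_4\leq1$ we get $e_1+e_2\leq r_2$, and then $n_1\geq0$ forces $r_2=1$. From $n_2\leq1$ we get $s\leq e_2$, and then $n_5\geq0$ forces $e_2=1$. Thus $e_1=0$, and $n_3\leq1$ gives $a=0$.

Suppose $a=1$, so that $b=0$ by the previous paragraph. If $e_2=0$, then $n_5\geq0$ gives $s=1$ and $n_6\leq1$ gives $r_1=1$. But then $n_2=2$, which is impossible.
\end{proof}

\subsection{Models in type $\TD$}

The remaining ingredient is proved in Appendix~\ref{app-sect}.

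\begin{theorem}\label{sub-thm}
Let $\lambda\neq\one$ be a linear character of $H\leq G$. If $\Ind_H^G(\lambda)$ is multiplicity-free and contains $\eta_+$ or $\eta_-$, then $|H|$ is prime to $\ell_3\ell_6\ell_{12}$.
\end{theorem}

\begin{theorem}\label{tri-thm}
If $q\geq4$, then $\TD(q)$ has no model.
\end{theorem}

\begin{proof}
Given a model, let $\psi_\pm$ be the part containing $\eta_\pm$. By Lemma~\ref{triv-lem}, neither part contains $\one$, so both are induced from nontrivial linear characters. By Theorem~\ref{sub-thm} and Lemma~\ref{proj-lem}, the two parts are distinct and both contain $\varepsilon_2$. This is a contradiction.
\end{proof}

\section{Models in type $B_2$}\label{sp-sect}

In this section $G=\Sp_4(q)$ with $q\geq4$ even. Let $V=\FF_q^4$ be the natural module, with symplectic form $(\cdot,\cdot)$, and set $d(g):=\dim\ker(g-1)$. Let $P_1$ and $P_2$ be non-conjugate maximal parabolic subgroups. Let $\gamma$ be a graph automorphism of $G$, which exchanges long and short root elements.

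\subsection{Irreducible characters in type $B_2$}

Let $\Gamma$ be the Gelfand--Graev character. By Enomoto's table \cite{Eno}, its constituents are the irreducible characters of degree greater than $(q+1)(q^2+1)$. The remaining irreducible characters are:
\begin{enumerate}
\item[(a)] the unipotent characters $\one$, $\delta$, $\beta_1$, $\beta_2$, and $\alpha$, where
\[\delta(1)=\tfrac12q(q+1)^2,\qquad\beta_j(1)=\tfrac12q(q^2+1),\qquad\alpha(1)=\tfrac12q(q-1)^2,\]
and $\Ind_{P_j}^G(\one)=\one+\delta+\beta_j$;
\item[(b)] the $q-2$ characters $\Ind_{P_j}^G(\mu)$ of degree $(q+1)(q^2+1)$, where $j\in\{1,2\}$ and $\mu$ runs over the nontrivial linear characters of $P_j$ up to inversion;
\item[(c)] $q$ characters of degree $(q-1)(q^2+1)$.
\end{enumerate}
The function $(-q)^{d}$ is the restriction to $G$ of the Weil character of $\mathrm{GU}_4(q)$. By \cite[\S3]{GT}, it decomposes as
\begin{equation}\label{weil-eq}
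(-q)^{d}=\alpha+\beta+2(\zeta_1+\dots+\zeta_{q/2}),
\end{equation}
where $\beta\in\{\beta_1,\beta_2\}$ and the $\zeta_i$ are distinct characters from (c). Moreover, $\zeta_i(u)=((-q)^{d(u)}-1)/(q+1)$ for unipotent $u$.

\subsection{Orthogonal subgroups in type $B_2$}

The quadratic forms on $V$ with polarization $(\cdot,\cdot)$ fall into two $G$-orbits, with stabilizers $\mathrm{O}_4^\pm(q)$. The function $(-1)^d$ restricts to a linear character of each stabilizer, given by the Dickson invariant. Let $\psi_\pm$ be the characters of $G$ induced from these linear characters.

\begin{lemma}\label{orth-lem}
We have $\psi_+=\beta+\sum_i\zeta_i$ and $\psi_-=\alpha+\sum_i\zeta_i$.
\end{lemma}

\begin{proof}
Let $\tau_\pm$ be the permutation characters of the two orbits. As $(-1)^d$ is a class function on $G$, we have $\psi_\pm=(-1)^d\tau_\pm$.

Given one form $Q$, the others are $Q+(v,\cdot)^2$ for $v\in V$. So an element $g$ fixes either no forms or exactly $q^{d(g)}$ of them. Both $\tau_++\tau_-$ and $q^d$ are permutation characters with two orbits. They therefore have the same average, and so are equal. Thus $\psi_++\psi_-=(-q)^d$.

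By Witt's theorem, the orbits of the stabilizer of $Q$ on $V$ are $\{0\}$ and the $q$ sets $\{v\neq0:Q(v)=c\}$. The Arf invariants of $Q+(v,\cdot)^2$ and $Q$ differ by $Q(v)$, so these forms have the same type exactly when $Q(v)$ has trace zero over $\FF_2$. Hence $\langle\tau_\pm,\tau_\pm\rangle=q/2+1$ and $\langle\tau_+,\tau_-\rangle=q/2$.

It follows that $\psi_+-\psi_-$ has norm $2$. By \eqref{weil-eq} it is congruent to $\alpha+\beta$ modulo $2$, so it equals $\pm\alpha\pm\beta$. Its degree is $q^2$, so it is $\beta-\alpha$. Combining this with \eqref{weil-eq} gives the result.
\end{proof}

\subsection{A model in type $B_2$}

The following is the precise form of Theorem~\ref{sp-intro}.

\begin{theorem}\label{sp-thm}
Choose $j$ with $\beta_j\neq\beta$. Then $\Gamma$, $\psi_+$, $\psi_-\circ\gamma$, $\Ind_{P_j}^G(\one)$, and the $q-2$ characters in (b) are the parts of a model for $\Sp_4(q)$.
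\end{theorem}

\begin{proof}
All of these characters are monomial. We have $\alpha\circ\gamma=\alpha$, since no other irreducible character has the same degree. A transvection has $d=3$, while its image under $\gamma$ has $d=2$. So on a transvection each $\zeta_i$ takes the value $-(q^2-q+1)$, and each $\zeta_i\circ\gamma$ takes the value $q-1$. The characters $\zeta_i$ and $\zeta_i\circ\gamma$ are therefore distinct and exhaust (c).

By Lemma~\ref{orth-lem}, the sum $\psi_++\psi_-\circ\gamma+\Ind_{P_j}^G(\one)$ contains each character in (a) and (c) once, and contains nothing else. Adding $\Gamma$ and the characters in (b) gives $\Sigma_G$.
\end{proof}

\appendix
\section{Proofs of Theorems~\ref{tree-thm} and \ref{sub-thm}}\label{app-sect}

We first work under the hypotheses of Theorem~\ref{tree-thm}, with the notation of Section~\ref{tree-sect}. Let $\omega$ be the common neighbor of $\chi_1$ and $\chi_2$, and let $m\geq1$ be its number of irreducible constituents. The vertex $\chi_1$ is odd, so $\omega$ is even and $\chi_2$ is odd.

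\begin{lemma}\label{ineq-lem}
Let $\lambda$ be a linear character of $H\leq G$. Set $a_i:=\langle\chi_i,\lambda\rangle_H$ and $b:=\langle\omega,\lambda\rangle_H$.
\begin{enumerate}
\item[(a)] If the order of $\lambda$ is prime to $\ell$, then $b\geq m(a_1+a_2)$.
\item[(b)] In all cases, $b\geq\frac7{10}m(a_1+a_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu:=\sum_{x\in H}\lambda(x)^{-1}x\in\cO H$. For a $kG$-module $Y$, set $r(Y):=\dim_k\nu Y$. Then $r(Y)\geq r(Y')+r(Y/Y')$ for every submodule $Y'$. If $X$ is an $\cO G$-lattice with character $\chi$ and reduction $\overline X$, then $\nu X$ has rank $\langle\chi,\lambda\rangle_H$. Hence
\begin{equation}\label{rank-eq}
r(\overline X)\leq\langle\chi,\lambda\rangle_H.
\end{equation}

We claim that equality holds when $X=\Omega^j(\cO)$ with $j$ odd. Let $X^\lambda$ be the pure sublattice of $X$ on which $H$ acts by $\lambda$, and let $\cO_{\lambda^{-1}}$ be the rank one lattice affording $\lambda^{-1}$. By dimension shifting in Tate cohomology,
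\[X^\lambda/\nu X\cong\widehat H^0(H,X\otimes\cO_{\lambda^{-1}})\cong\widehat H^{-j}(H,\cO_{\lambda^{-1}}).\]
Restriction to a Sylow $\ell$-subgroup $D$ of $H$ embeds the last group in $\widehat H^{-j}(D,\cO)$, because $\lambda$ is trivial on $D$. This group is zero, since $D$ is cyclic and $j$ is odd. So $\nu X=X^\lambda$ is pure in $X$, and the claim follows.

By (B3), each $\chi_i$ is afforded by a lattice of this form. By (B1), its reduction is the simple module $S_i$ joining $\chi_i$ to $\omega$. Thus $r(S_i)=a_i$. Each irreducible constituent $\chi$ of $\omega$ has both $S_1$ and $S_2$ as composition factors modulo $\ell$, so \eqref{rank-eq} gives $\langle\chi,\lambda\rangle_H\geq a_1+a_2$. Summing over $\chi$ proves (a).

(b) We may assume that $\ell$ divides the order of $\lambda$. Let $D$ be a Sylow $\ell$-subgroup of $H$ and set $N:=N_H(D)$. Since $D$ is cyclic, either $[D,N]=D$ or $[D,N]=1$. The first is impossible, as $\lambda$ is nontrivial on $D$. By Burnside's theorem, $H$ has a normal $\ell$-complement $K$. Set $n:=|H:K|\geq5$.

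Let $c:=1$ if $\lambda$ is trivial on $K$, and $c:=0$ otherwise. As $\lambda\neq\one$, the sum of $\lambda^{-1}$ over $H\setminus K$ is $-c|K|$. Every element of $H\setminus K$ is $\ell$-singular, so on this set $\omega$ equals $1$ and $\chi_i$ equals $-1$. Therefore
\[nb=\langle\omega,\lambda\rangle_K-c\qquad\text{and}\qquad na_i=\langle\chi_i,\lambda\rangle_K+c.\]
Applying (a) to $K$ gives
\[b\geq m(a_1+a_2)-\frac{(2m+1)c}{n}.\]
If $c=0$ we are done. If $c=1$, then $a_1$ and $a_2$ are positive integers, so $\frac{2m+1}{n}\leq\frac{3m}5\leq\frac3{10}m(a_1+a_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree-thm}]
Consider the linear map $\pi(\psi):=\langle\psi,\,10\omega-7m\chi_1-7m\chi_2\rangle$ on class functions. It is nonnegative on every monomial character by Lemma~\ref{ineq-lem}, but $\pi(\Sigma_G)=10m-14m<0$.
\end{proof}

Now let $G=\TD(q)$ with $q\geq4$. Fix a Borel subgroup with unipotent radical $U$, and let $P=Q\rtimes L$ and $P'=R\rtimes L'$ be the two maximal parabolic subgroups containing it. We use the following description of these groups \cite{Him1,Him2}.
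\begin{enumerate}
\item[(P1)] The group $Q$ has order $q^9$ and its center $Z=[Q,Q]$ has order $q$. For each nontrivial character $\zeta$ of $Z$, the alternating form $\zeta([x,y])$ on $Q/Z$ is nondegenerate. The group $L$ has a subgroup $L_0\cong\SL_2(q^3)$ of index $q-1$, which leaves invariant no proper nontrivial subgroup of $Q/Z$.
\item[(P2)] The group $L$ has five orbits on the $q^8$ characters of $Q/Z$, of lengths
\[1,\quad(q^3+1)(q-1),\quad q(q^6-1),\quad\tfrac12q^3(q^3+1)(q-1)^2,\quad\tfrac12q^3(q^3-1)(q^2-1).\]
The second orbit contains the nontrivial characters of $Q/(Q\cap R)$.
\item[(P3)] The group $R$ has order $q^{11}$, and $L'$ acts faithfully on $R/[R,R]\cong\FF_{q^3}^2$ as $\FF_{q^3}^\times\cdot\GL_2(q)$. The stabilizers in $P'$ of the lines defined over $\FF_q$ are Borel subgroups.
\end{enumerate}

\begin{lemma}\label{cusp-lem}
The restrictions of $\eta_\pm$ to $U_0:=Q\cap R$ do not contain the trivial character.
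\end{lemma}

\begin{proof}
The quotient $U/U_0$ is the direct product of the two simple root groups. If the lemma failed for $\eta\in\{\eta_+,\eta_-\}$, then $\Res^G_U(\eta)$ would contain a linear character of this quotient. That character cannot be nondegenerate, since $\eta$ is unipotent and $\eta\neq\St$. It cannot be trivial on $Q$ or on $R$, since $\eta$ is cuspidal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub-thm}]
Let $\psi:=\Ind_H^G(\lambda)$ contain $\eta\in\{\eta_+,\eta_-\}$. As $\psi$ is multiplicity-free and does not contain $\one$, we have $|H|\geq h$ by \eqref{deg-eq}. Also $H$ is not perfect, so $H\neq G$. We go through the possibilities in (K2).

\medskip\noindent\emph{Subgroups outside parabolic subgroups.}
The simple groups $G_2(q)$ and $\TD(\sqrt q)$ have order less than $q^4h$, and have no proper subgroups of index less than $q^4$ \cite{Vas}. So $H$ lies in neither.

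If $|H|=h$ and $H$ is maximal, then equality holds in \eqref{deg-eq}. Thus $q$ is odd, we may take $H=C$, and $\psi=\Sigma_G-\one$. Let $t$ be the central involution of $C$. Let $x$ be a product of nontrivial unipotent elements from the factors $\SL_2(q^3)$ and $\SL_2(q)$, and put $g:=tx$. The group $C/\langle t\rangle$ embeds in $\PGL_2(q^3)\times\PGL_2(q)$, so $C_G(g)=C_C(x)$ is the direct product of $\langle t\rangle$ and a $p$-group. Hence $g$ is not a square, and $\psi(g)=-1$ by \eqref{fs-eq}.

On the other hand, $t$ is the only involution that commutes with $g$, so $\psi(g)=\lambda(t)\lambda(x)$. Here $\lambda(t)=1$ because $t$ lies in the perfect group $\SL_2(q^3)$, and $\lambda(x)\neq-1$ because $x$ has odd order. This is a contradiction.

\medskip\noindent\emph{Subgroups of $P$.}
Suppose $H\leq P$. Then $\Ind_H^P(\lambda)$ and $\Res^G_P(\eta)$ have a common irreducible constituent $\sigma$, and
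\[\sigma(1)\leq|P|/h=q^8/(q+1).\]
For $q\geq4$ this bound is less than each of the last three lengths in (P2). If $Z\leq\ker\sigma$, then by Clifford's theorem $\sigma$ lies over one of the first two orbits. This contradicts Lemma~\ref{cusp-lem}.

So every constituent of $\Res^P_Z(\sigma)$ is nontrivial, and one of them, say $\zeta$, agrees with $\lambda$ on $H\cap Z$. The image $W$ of $H\cap Q$ in $Q/Z$ is then totally isotropic for the form in (P1), so $|W|\leq q^4$. Let $\overline H$ be the image of $H$ in $L$. Since $h\leq|H|\leq q\,|W|\,|\overline H|$, we get
\[|\overline H\cap L_0|\geq\frac{h}{q^5(q-1)}>q^3(q^3-1).\]
Every proper subgroup of $\SL_2(q^3)$ has index at least $q^3+1$, so $L_0\leq\overline H$. Now (P1) forces $W=1$. But then $|H|\leq q|L|<h$, a contradiction.

\medskip\noindent\emph{Subgroups of $P'$.}
We may now assume that $H\leq P'$. By the previous case, $H$ lies in no Borel subgroup. The order $|P'|=q^{12}(q^2-1)(q^3-1)$ is prime to $\ell_6\ell_{12}$, so it remains to exclude an element $z\in H$ of order $\ell_3$. As $\ell_3$ does not divide $|\GL_2(q)|$, such an element acts on $R/[R,R]$ as a scalar in $\FF_{q^3}\setminus\FF_q$.

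Let $\Lambda$ be the group of linear characters of $R$ that are trivial on $H\cap R$. If $\Lambda$ is trivial, then $R\leq H$ because $R$ is nilpotent. In this case $R=[R,z]\leq\ker\lambda$, contradicting the cuspidality of $\eta$.

So $\Lambda$ is nontrivial. Identify the linear characters of $R$ with $\FF_{q^3}\otimes_{\FF_q}\FF_q^2$, on which $L'$ again acts as in (P3). The image $\overline H$ of $H$ in $L'$ preserves $\Lambda$. For each nonzero $v\in\Lambda$ we therefore have
\[q^{11}<h\leq|H|\leq\frac{q^{11}}{|\Lambda|}\,|\overline H|\leq q^{11}\,|\mathrm{Stab}_{L'}(v)|,\]
so $v$ has a nontrivial stabilizer. A matrix in $\GL_2(q)$ that preserves a line not defined over $\FF_q$ preserves its three Galois conjugates, and so is scalar. Hence $v$ spans a line defined over $\FF_q$; that is, $v$ is a pure tensor.

Fix a nonzero element $c\otimes w\in\Lambda$. Applying $z$ gives an element $c'\otimes w\in\Lambda$ with $c'\notin\FF_qc$. Suppose that $c''\otimes w'\in\Lambda$ is nonzero and $w'\notin\FF_qw$. Its sums with $c\otimes w$ and with $c'\otimes w$ are pure tensors, so $c''\in\FF_qc\cap\FF_qc'=0$, which is absurd. Therefore $\Lambda\subseteq\FF_{q^3}\otimes w$, and $\overline H$ preserves a line defined over $\FF_q$. By (P3), $H$ lies in a Borel subgroup. This contradiction completes the proof.
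\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Baddeley} R. W. Baddeley, Models and involution models for wreath products and certain Weyl groups, \emph{J. London Math. Soc.} (2) 44 (1991), 55--74.

\bibitem{BGG} J. H. Bernstein, I. M. Gelfand, and S. I. Gelfand, A new model for the representations of finite semisimple algebraic groups, \emph{Uspekhi Mat. Nauk} 29:3 (1974), 185--186.

\bibitem{Burk} R. Burkhardt, \"Uber die Zerlegungszahlen der Suzukigruppen $Sz(q)$, \emph{J. Algebra} 59 (1979), 421--433.

\bibitem{Carter} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{CDR} D. A. Craven, O. Dudas, and R. Rouquier, The Brauer trees of unipotent blocks, \emph{J. Eur. Math. Soc.} 22 (2020), 2821--2877.

\bibitem{DM} D. I. Deriziotis and G. O. Michler, Character table and blocks of finite simple triality groups $\TD(q)$, \emph{Trans. Amer. Math. Soc.} 303 (1987), 39--70.

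\bibitem{DiMi} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

\bibitem{DR} O. Dudas and R. Rouquier, Coxeter orbits and Brauer trees III, \emph{J. Amer. Math. Soc.} 27 (2014), 1117--1145.

\bibitem{Eno} H. Enomoto, The characters of the finite symplectic group $\Sp(4,q)$, $q=2^f$, \emph{Osaka J. Math.} 9 (1972), 75--94.

\bibitem{Feit} W. Feit, \emph{The Representation Theory of Finite Groups}, North-Holland, 1982.

\bibitem{Green} J. A. Green, Walking around the Brauer tree, \emph{J. Austral. Math. Soc.} 17 (1974), 197--213.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, Cross characteristic representations of even characteristic symplectic groups, \emph{Trans. Amer. Math. Soc.} 356 (2004), 4969--5023.

\bibitem{Him1} F. Himstedt, Character tables of parabolic subgroups of Steinberg's triality groups, \emph{J. Algebra} 281 (2004), 774--822.

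\bibitem{Him2} F. Himstedt, Character tables of parabolic subgroups of Steinberg's triality groups $\TD(2^n)$, \emph{J. Algebra} 316 (2007), 254--283.

\bibitem{Hiss} G. Hiss, The Brauer trees of the Ree groups, \emph{Comm. Algebra} 19 (1991), 871--888.

\bibitem{HLas} G. Hiss and C. Lassueur, The classification of the trivial source modules in blocks with cyclic defect groups, arXiv:1908.07833.

\bibitem{HLue} G. Hiss and F. L\"ubeck, The Brauer trees of the exceptional Chevalley groups of types $F_4$ and ${}^2E_6$, \emph{Arch. Math.} 70 (1998), 16--21.

\bibitem{HLM} G. Hiss, F. L\"ubeck, and G. Malle, The Brauer trees of the exceptional Chevalley groups of type $E_6$, \emph{Manuscripta Math.} 87 (1995), 131--144.

\bibitem{HLux} G. Hiss and K. Lux, \emph{Brauer Trees of Sporadic Groups}, Clarendon Press, 1989.

\bibitem{IRS} N. F. J. Inglis, R. W. Richardson, and J. Saxl, An explicit model for the complex representations of $S_n$, \emph{Arch. Math.} 54 (1990), 258--259.

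\bibitem{IS} N. F. J. Inglis and J. Saxl, An explicit model for the complex representations of the finite general linear groups, \emph{Arch. Math.} 57 (1991), 424--431.

\bibitem{Kleid} P. B. Kleidman, The maximal subgroups of the Steinberg triality groups $\TD(q)$ and of their automorphism groups, \emph{J. Algebra} 115 (1988), 182--199.

\bibitem{Kly} A. A. Klyachko, Models for the complex representations of the groups $\GL(n,q)$, \emph{Math. USSR-Sb.} 48 (1984), 365--379.

\bibitem{KL} S. Koshitani and C. Lassueur, Trivial source characters in blocks with cyclic defect groups, arXiv:2003.05243.

\bibitem{MZ} E. Marberg and Y. Zhang, Perfect models for finite Coxeter groups, arXiv:2201.00748.

\bibitem{Sham} J. Shamash, Brauer trees for blocks of cyclic defect in the groups $G_2(q)$ for primes dividing $q^2\pm q+1$, \emph{J. Algebra} 123 (1989), 378--396.

\bibitem{Spal} N. Spaltenstein, Caract\`eres unipotents de $\TD(\FF_q)$, \emph{Comment. Math. Helv.} 57 (1982), 676--691.

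\bibitem{TV} N. Thiem and C. R. Vinroot, On the characteristic map of finite unitary groups, \emph{Adv. Math.} 210 (2007), 707--732.

\bibitem{Vas} A. V. Vasil'ev, Minimal permutation representations of finite simple exceptional groups of types $G_2$ and $F_4$, \emph{Algebra and Logic} 35 (1996); Minimal permutation representations of finite simple exceptional twisted groups, \emph{Algebra and Logic} 37 (1998).

\bibitem{VG} E. P. Vdovin and A. A. Gal't, Strong reality of finite simple groups, \emph{Sib. Math. J.} 51 (2010), 610--615.

\bibitem{Vinroot1} C. R. Vinroot, Involution models of finite Coxeter groups, \emph{J. Group Theory} 11 (2008), 333--340.

\bibitem{Vinroot2} C. R. Vinroot, Totally orthogonal finite simple groups, \emph{Math. Z.} 294 (2020), 1759--1785.

\bibitem{Zhang} Y. Zhang, Quasiparabolic Gelfand models for finite irreducible Coxeter groups and their canonical Hecke structures, arXiv:2609.15235.

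\end{thebibliography}
\end{document}
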